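\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=28mm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Quotients of $L^1$ by independent variables]{Which quotients of $L^1$ by independent random variables embed into $L^1$}
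\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nasseri showed that the quotient of $L^1$ by the Rademacher span embeds into $L^1$.
We determine all sequences of independent random variables with this property.
The answer is a Hardy-type condition on their tails, which holds for Gaussian and stable sequences and fails for some subgaussian ones.
For identically distributed variables we also settle the problem for multilinear chaos of every degree.
Both results rest on a dimension-free $L^1$ estimate for the distance to functions of degree at most $d$ on an arbitrary product space.
Its exponential dependence on $d$ is unavoidable.
\end{abstract}
\maketitle

\section*{Introduction and main results}
Gonz\'alez and Mart\'inez-Abej\'on \cite{GM} found a copy of $\ell_2$ in $L^1=L^1(0,1)$ whose quotient does not embed into $L^1$, and they asked what happens for the closed span $R$ of the Rademacher functions.
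Nasseri \cite{Nas} proved that $L^1/R$ does embed.
That proof uses hypercontractivity of fair signs, so it does not show whether independence alone is responsible.
We prove that independence is not enough, and we identify the independent sequences for which the conclusion holds.

Banach spaces are real, embeddings are linear and isomorphic, and distances are taken in the $L^1$ norm.
Let $(\Omega,P)=\prod_{j\geq1}(\Omega_j,P_j)$ be any product of probability spaces.
Let $H_d\subseteq L^1(P)$ be the closed span of the functions that depend on at most $d$ coordinates.
For $x,y\in\Omega$ and $B\subseteq\N$, the point $[x,y]_B$ agrees with $x$ on $B$ and with $y$ elsewhere.
A \emph{random $k$-partition} $(B_1,\dots,B_k)$ of $\N$ places each index in a uniformly chosen block, independently of the others; we write $B_I=\bigcup_{i\in I}B_i$.
Take independent $x,y$ with law $P$ and an independent random $(d+1)$-partition, and put
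\[
 D_df\coloneqq\sum_{I\subseteq\{1,\dots,d+1\}}(-1)^{d+1-|I|}f([x,y]_{B_I}).
\]

The operator $D_1$ is the direct-sum test of Dinur and Golubev \cite{DG} and Bogdanov and Prakriya \cite{BP}, who work with Hamming distance.
Amireddy, Srinivasan and Sudan \cite{ASS} gave Hamming tests in every degree, with bounds depending on the sizes of the factors.
In the $L^1$ norm, \cite{Nas} proves \eqref{eq:main} below for $d=1$ on the Bernoulli cube $\Delta=\{-1,1\}^{\N}$.
For general factors, Rzeszut \cite{Rz} obtained interpolation properties of the spaces $H_d$ that are related to cotype~$2$ of the quotient.

\begin{maintheorem}[Functions of low degree]\label{thm:A}
There is an absolute constant $C$ such that, for every product space and every $d\geq1$,
\begin{equation}\label{eq:main}
 C^{-d}\dist(f,H_d)\leq\norm{D_df}_1\leq2^{d+1}\dist(f,H_d)\qquad(f\in L^1(P)).
\end{equation}
Thus $L^1(P)/H_d$ embeds into an $L^1$-space with distortion at most $(4C)^d$.
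When $\Omega=\Delta$, every such embedding has distortion at least $2^{d/2}$.
\end{maintheorem}

Now let $(\xi_j)$ be independent, nonzero, integrable variables on $(0,1)$ with mean zero.
Centering is no restriction, since adjoining the constants to a subspace does not affect whether its quotient embeds.
Let $Z$ be their closed span in $L^1$, and set
\[
 G_j(s)\coloneqq\E\bigl[|\xi_j|\one_{\{|\xi_j|>s\}}\bigr]\qquad(s\geq0).
\]

\begin{maintheorem}[Independent sequences]\label{thm:B}
The following are equivalent.
\begin{enumerate}
\item $L^1/Z$ embeds into $L^1$.
\item $L^1/Z$ embeds into a Banach lattice of finite cotype.
\item There are $C<\infty$ and $\sigma_j\in(0,\infty)$ such that $\sum_jG_j(\sigma_j)/\sigma_j<\infty$ and
\begin{equation}\label{eq:cond}
 \min\Bigl\{\int_0^sG_j,\ \int_s^{\sigma_j}G_j\Bigr\}\leq CsG_j(s)\qquad(j\geq1,\ 0<s<\sigma_j).
\end{equation}
\end{enumerate}
If the $\xi_j$ are identically distributed and $G=G_1$, then \textup{(iii)} says that, for some $C$,
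\begin{equation}\label{eq:H}
 \min\Bigl\{\int_0^sG,\ \int_s^\infty G\Bigr\}\leq CsG(s)\qquad(s>0).
\end{equation}
\end{maintheorem}

Let $Z_d$ be the closed span of the products $\prod_{j\in S}\xi_j$ with $|S|\leq d$.

\begin{maintheorem}[Multilinear chaos]\label{thm:C}
Let the $\xi_j$ be identically distributed and let $d\geq2$.
Then $L^1/Z_d$ embeds into $L^1$ if and only if \eqref{eq:H} holds and $\E\xi_1^2<\infty$.
\end{maintheorem}

For example, let the common tail be regularly varying of index $-\alpha$, where $\alpha>1$.
Then $L^1/Z$ embeds exactly when $\alpha\neq2$, and for $d\geq2$ the space $L^1/Z_d$ embeds exactly when $\alpha>2$.
We also classify the sets of Walsh levels whose quotient embeds, treat Sidon sets, and lower the constant in the estimate of \cite{Nas} from about $10^{14}$ to $210$.
We do not characterize all reflexive subspaces with an embeddable quotient, and we do not find the best base of the exponential in Theorem~\ref{thm:A}.

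Section~\ref{sec:A} proves Theorem~\ref{thm:A}.
Hypercontractivity is not available on a general product.
Instead we test $f$ against a norming functional, smooth that functional, and control the remainder by an $L^2$ estimate for $|f|^{1/2}$.
Section~\ref{sec:B} proves Theorem~\ref{thm:B}.
Sufficiency comes from a Hardy operator in each coordinate.
Necessity comes from a pointwise bound that every operator vanishing on $Z$ must satisfy on truncations of the $\xi_j$.
Section~\ref{sec:C} extends both arguments to prove Theorem~\ref{thm:C}.

\section{The quotient by functions of low degree}\label{sec:A}
\subsection{Hoeffding components and a product estimate}
Let $E_B$ integrate out the coordinates in $B$, and put $Q_B=I-E_B$.
A function of finitely many coordinates has the Hoeffding decomposition $f=\sum_Sf_S$, where $f_S=E_{S^c}\prod_{j\in S}Q_{\{j\}}f$.
The components are orthogonal when $f\in L^2$; see \cite[Chapter~8]{OD}.
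Put
\[
 f^{(m)}\coloneqq\sum_{|S|=m}f_S,\qquad T_zf\coloneqq\sum_mz^mf^{(m)}\quad(z\in\mathbb C).
\]
For $0\leq t\leq1$ we have $T_tf(x)=\E f([x,y]_B)$, where $B$ contains each index independently with probability $t$.
Hence $T_t$ is a contraction on every $L^p$.
On $H_d$, the map $u\mapsto u^{(m)}$ is a linear combination of $T_0,T_{1/d},\dots,T_1$, by invertibility of the Vandermonde matrix.
Therefore
\begin{equation}\label{eq:levels}
 \norm{u^{(m)}}_1\leq C_d\norm{u}_1\qquad(u\in H_d),
\end{equation}
where $C_d$ denotes a constant depending only on $d$.

In Lemmas~\ref{lem:product} and~\ref{lem:extrap}, $\Omega$ is a finite product of finite spaces.
The first lemma plays the role that global hypercontractivity \cite{KLLM} has in other problems on general products.

\begin{lemma}[Product estimate]\label{lem:product}
For $m\geq0$ and $0\leq\theta\leq1/3$,
\[
 \norm{\phi^{(m)}\,T_\theta g}_2\leq3^m\norm{\phi}_\infty\norm{g}_2.
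\]
\end{lemma}
\begin{proof}
Fix $|z|=1/3$ and first consider one coordinate.
Let $\mu=\frac89P\otimes P+\frac19P_{\rm diag}$, where $P_{\rm diag}$ is the law of $(x,x)$.
Define $\mathcal KF(x)=((T_z\otimes T_{\bar z})F)(x,x)$.
Write the orthogonal decomposition $F=c+a(x)+b(x')+F_2(x,x')$ in $L^2(P\otimes P)$, and put $u(x)=F(x,x)$.
Since $z\bar z=1/9$,
\[
 \mathcal KF=\bigl(\tfrac89c+\tfrac19\E u\bigr)+\bigl((z-\tfrac19)a+(\bar z-\tfrac19)b+\tfrac19(u-\E u)\bigr).
\]
The two brackets are orthogonal and $|z-\frac19|\leq\frac49$.
By convexity,
\[
 \norm{\mathcal KF}_2^2\leq\tfrac89|c|^2+\tfrac49\norm a_2^2+\tfrac49\norm b_2^2+\tfrac19\norm u_2^2\leq\norm F_{L^2(\mu)}^2.
\]
A tensor product of Hilbert space contractions is a contraction, so the same bound holds on $\Omega$ for the product of the measures $\mu$.
Apply it to $F=\phi\otimes T_{\theta/\bar z}g$.
Since $T_{\theta/\bar z}$ is a contraction on $L^2$, we get $\norm{T_z\phi\cdot T_\theta g}_2\leq\norm\phi_\infty\norm g_2$.
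Cauchy's formula on the circle $|z|=1/3$ finishes the proof.
\end{proof}

\subsection{Extrapolation along a partition}
Put $n=d+1$ and let $k\geq n$.
Suppose that real numbers $\nu_0,\dots,\nu_k$ satisfy $\sum_i\nu_ip(i/k)=p(1)$ for every polynomial $p$ of degree at most $d$.
Write $\norm\nu=\sum_i|\nu_i|$ and $c_I=\nu_{|I|}/\binom k{|I|}$.
Using a random $k$-partition, define
\[
 D^\nu f\coloneqq f(x)-\sum_{I\subseteq\{1,\dots,k\}}c_If([x,y]_{B_I}).
\]
Its conditional expectation given $x$ is $f-\sum_i\nu_iT_{i/k}f$.

\begin{lemma}\label{lem:extrap}
One has $\norm{D^\nu f}_1\leq(1+\norm\nu)\,2^n\binom kn\norm{D_df}_1$.
\end{lemma}
\begin{proof}
Fix the partition and expand the identity operator as $\prod_i(E_{B_i}+Q_{B_i})$.
Let $g$ be the image of $f$ under the sum of the terms with at most $d$ factors $Q_{B_i}$.
Group the other terms by the positions $J$ of their first $n$ such factors.
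This gives
\[
 \norm{f-g}_1\leq\sum_{|J|=n}\Bigl\lVert\prod_{i\in J}Q_{B_i}f\Bigr\rVert_1.
\]
For fixed $J$, distribute the indices outside $B_J$ independently and uniformly among the blocks indexed by $J$.
We obtain a random $n$-partition with blocks $B_i'\supseteq B_i$.
Now $Q_{B_i}=Q_{B_i}Q_{B_i'}$, $\norm{Q_{B_i}}\leq2$, and $\prod_iQ_{B_i'}f$ is the integral of $D_df$ in $y$.
Hence the mean of $\norm{f-g}_1$ over the partition is at most $2^n\binom kn\norm{D_df}_1$.

The function $g$ is a sum of functions of at most $d$ blocks.
Thus $g([x,y]_{B_I})$ is a polynomial of degree at most $d$ in the indicators $\one_{\{i\in I\}}$.
Its average over $|I|=l$ is then a polynomial of degree at most $d$ in $l$ (the usual symmetrization), and this polynomial equals $g(x)$ at $l=k$.
Consequently $g(x)=\sum_Ic_Ig([x,y]_{B_I})$.
Given the partition, every point $[x,y]_{B_I}$ has law $P$, and the assertion follows.
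\end{proof}

\begin{lemma}\label{lem:weights}
Let $q\geq1$ be an integer and $k=2nq$.
There are weights $\nu_i$, vanishing for $i>2n$, with $\norm\nu\leq(240q)^n$ and
\[
 \sum_i\nu_i(i/k)^m=\begin{cases}1,&0\leq m\leq d,\\0,&d<m\leq2n.\end{cases}
\]
\end{lemma}
\begin{proof}
Put $N=2n$ and let $\ell_i$ be the Lagrange basis for the nodes $i/k$, $0\leq i\leq N$.
Let $\nu_i$ be the sum of the coefficients of $\ell_i$ of orders $0,\dots,d$.
The moment identities follow by interpolating $t^m$.
On $|z|=1/q$ we have $|\ell_i(z)|\leq(2N)^N/(i!(N-i)!)$.
Cauchy's estimate gives $\norm\nu\leq nq^d(4N)^N/N!\leq nq^d(4e)^{2n}\leq(240q)^n$.
\end{proof}

\subsection{The dimension-free estimate}
\begin{proof}[Proof of \eqref{eq:main}]
If $f$ depends on at most $d$ coordinates, some block misses all of them, so $D_df=0$.
Together with $\norm{D_d}\leq2^{d+1}$, this proves the upper bound.

Functions measurable with respect to finite partitions of finitely many factors are dense in $L^1(P)$.
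For the lower bound we may therefore assume that $\Omega$ is a finite product of finite spaces.
Subtract a best approximant, so that $\norm f_1=\dist(f,H_d)$.
By the Hahn--Banach theorem there is $\phi$ with
\[
 \norm\phi_\infty\leq1,\qquad\pair f\phi=\norm f_1,\qquad\phi^{(m)}=0\quad(m\leq d).
\]
Put $\delta=\norm{D_df}_1$.
Let $\nu$ and $\nu'$ be the weights of Lemma~\ref{lem:weights} for $q=3$ and $q=q'\coloneqq10^9$, respectively.
Since $\binom{2nq}n\leq(2eq)^n$, Lemma~\ref{lem:extrap} gives an absolute constant $C_0$ such that $\norm{D^\nu f}_1$ and $\norm{D^{\nu'}f}_1$ are at most $C_0^n\delta$.

Let $\mathcal S=\sum_i\nu_i'T_{i/(2nq')}$ and $w=|\mathcal S\phi|$.
Then $\norm w_\infty\leq\norm{\nu'}$, and self-adjointness gives
\begin{equation}\label{eq:dual}
 \norm f_1=\pair{f-\mathcal Sf}\phi+\pair f{\mathcal S\phi}\leq C_0^n\delta+\int w|f|.
\end{equation}
The function $\mathcal S\phi$ contains only levels $m>2n$, and the multiplier of $\mathcal S$ at level $m$ is at most $\norm{\nu'}(q')^{-m}$ in modulus.
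By Lemma~\ref{lem:product}, for $0\leq\theta\leq1/3$,
\begin{equation}\label{eq:wsmall}
 \norm{wT_\theta g}_2\leq\norm{\nu'}\sum_{m>2n}(3/q')^m\norm g_2\leq(2160/q')^n\norm g_2.
\end{equation}

Put $h=|f|^{1/2}$.
Use subadditivity of the square root in the definition of $D^\nu f$, and then condition on $x$.
We obtain
\[
 h\leq h_0+Mh,\qquad h_0\coloneqq\E\bigl[|D^\nu f|^{1/2}\,\big|\,x\bigr],\qquad M\coloneqq\sum_{|I|\leq2n}|c_I|^{1/2}T_{|I|/(6n)},
\]
where the $c_I$ belong to $\nu$.
Jensen's inequality gives $\norm{h_0}_2^2\leq C_0^n\delta$.
All noise parameters in $M$ are at most $1/3$, and $(\sum_I|c_I|^{1/2})^2\leq2^{6n}\norm\nu\leq46080^n$.
Thus \eqref{eq:wsmall} yields
\[
 \int w(Mh)^2\leq\norm{wMh}_2\norm{Mh}_2\leq(46080\cdot2160/q')^n\norm h_2^2\leq\tfrac14\norm f_1.
\]
It follows that $\int w|f|\leq2\norm{\nu'}C_0^n\delta+\frac12\norm f_1$.
Inserting this into \eqref{eq:dual} and using $n\leq2d$ proves the lower bound.
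\end{proof}

\begin{remark}
For $d=1$ on the cube, the same method gives $\dist(f,H_1)\leq210\norm{D_1f}_1$.
Take $f,\phi,h,\delta$ as above, with $\norm f_1=1$.
Here $\E[D_1f\mid x]=f+\E f-2T_{1/2}f$.
Pairing this with $\sum_{i=0}^4(2T_{1/2})^i\phi$ gives $1\leq31\delta+\int w|f|$, where $w=32|T_{1/32}\phi|$ satisfies $\norm w_\infty\leq32$ and $\norm w_2\leq1/32$.
Moreover $h\leq h_0+\E h+2T_{1/2}h$ with $\norm{h_0}_2^2\leq\delta$.
Bonami's inequality \cite[Chapter~9]{OD} gives $\norm{\E h+2T_{1/2}h}_4\leq3$.
Hence $1\leq31\delta+(\sqrt{32\delta}+3/\sqrt{32})^2$, which forces $\delta>1/210$.
\end{remark}

\begin{corollary}\label{cor:combine}
Let $Y\subseteq H_d$ be a closed subspace, and let $\A$ be a bounded operator from $L^1(P)$ into an $L^1$-space that vanishes on $Y$.
Suppose that $\dist(u,Y)\leq C\norm{\A u}_1$ for all $u\in H_d$ depending on finitely many coordinates.
Then $f+Y\mapsto(D_df,\A f)$ is an embedding of $L^1(P)/Y$.
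\end{corollary}
\begin{proof}
The hypothesis extends to $H_d$ by density.
For $u\in H_d$ it gives
\[
 \dist(f,Y)\leq C\norm{\A f}_1+(1+C\norm\A)\norm{f-u}_1.
\]
Take the infimum over $u$ and apply \eqref{eq:main}.
\end{proof}

\subsection{Walsh levels and Sidon sets}
Let $r_j$ be the coordinates on $\Delta$ and $w_S=\prod_{j\in S}r_j$.
For $\Sigma\subseteq\{0,1,2,\dots\}$, let $W_\Sigma$ be the closed span in $L^1(\Delta)$ of the $w_S$ with $|S|\in\Sigma$.
Recall that an operator $U$ between $L^1$-spaces has a modulus $|U|$ of the same norm.

\begin{lemma}\label{lem:moments}
Suppose that $L^1(\Delta)/W_\Sigma$ embeds into an $L^1$-space with distortion $L$.
Then there is a signed measure on $[-1,1]$, of norm at most $L$, whose moments satisfy $m_k=0$ for $k\in\Sigma$ and $m_k\geq1/L$ for $k\notin\Sigma$.
\end{lemma}
\begin{proof}
Choose $U$ with $\dist(f,W_\Sigma)\leq\norm{Uf}_1\leq L\dist(f,W_\Sigma)$, and put $v=|U|\one$.
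The form $b(f,g)=\int_{\{v>0\}}Uf\,Ug/v$ satisfies $|b(f,g)|\leq L\norm f_1\norm g_\infty$.
Put $\beta(S)=b(w_S,w_S)\in[0,L]$.
If $|S|\in\Sigma$, then $\beta(S)=0$.
Otherwise $\dist(w_S,W_\Sigma)=1$, and the Cauchy--Schwarz inequality gives $\beta(S)\geq1/L$.
For a function $\psi=\sum_S\hat\psi(S)w_S$ of the first $N$ coordinates,
\[
 \Bigl|\sum_S\hat\psi(S)\beta(S)\Bigr|=\Bigl|\int b\Bigl(\prod_{j\leq N}(1+x_jr_j),\,\psi(x\,\cdot)\Bigr)dx\Bigr|\leq L\norm\psi_\infty.
\]
Taking $\psi=p(N^{-1}\sum_{j\leq N}r_j)$ defines a functional of norm at most $L$ on $C[-1,1]$.
For $p(t)=t^k$, the coefficients $\hat\psi(S)$ form a probability distribution whose mass on $|S|=k$ tends to $1$ as $N\to\infty$.
Any weak-star cluster point of these functionals is the required measure.
\end{proof}

Take $\Sigma=\{0,\dots,d\}$ and integrate the Chebyshev polynomial of degree $d+1$, whose leading coefficient is $2^d$.
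We get $2^d/L\leq L$.
This completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}
The space $L^1(\Delta)/W_\Sigma$ embeds into $L^1$ if and only if each of the sets $\{1,3,5,\dots\}$ and $\{2,4,6,\dots\}$ either lies in $\Sigma$ or has finite intersection with $\Sigma$.
\end{corollary}
\begin{proof}
Suppose that the quotient embeds and that $\Sigma$ contains infinitely many integers of one parity.
The moments of that parity in Lemma~\ref{lem:moments} converge, so they tend to zero, and hence eventually vanish.
By the Weierstrass theorem, the corresponding even or odd part of the measure is concentrated at $0$.
Thus all moments of that parity and of positive order vanish, and all these orders belong to $\Sigma$.

Conversely, let $\Sigma\subseteq\{0,\dots,d\}$.
Some linear combination $\mathcal S$ of the $T_t$ agrees on $H_d$ with $u\mapsto\sum_{m\in\Sigma}u^{(m)}$, and Corollary~\ref{cor:combine} applies with $\A=I-\mathcal S$.
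In general, split the quotient into its even and odd parts.
Each part is either finite dimensional or a subspace of a quotient just treated.
\end{proof}

The next consequence needs only the Rademacher case and two classical theorems.

\begin{corollary}
If $\Lambda$ is an infinite Sidon set in the dual of a compact metrizable abelian group $\mathbb G$, then $L^1(\mathbb G)/L^1_\Lambda(\mathbb G)$ embeds into $L^1$.
\end{corollary}
\begin{proof}
We regard complex $L^1$-spaces as real ones and index the Rademacher functions by $\Lambda$.
By Pisier's theorem \cite{Pis}, the $L^1(Y)$ norms of $\sum y_\chi\chi$ and $\sum y_\chi r_\chi$ are equivalent, uniformly over Banach spaces $Y$.
By L\'evy's theorem \cite{Lev}, an operator $u$ from a subspace of an $L^1$-space into an $L^1$-space has a bounded extension if $\norm{\max_i|uz_i|}_1\leq C\norm{\max_i|z_i|}_1$ for all finite families $(z_i)$.
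Taking $Y=\ell_\infty^N$, we obtain bounded operators $U\colon L^1(\mathbb G)\to L^1(\Delta)$ and $U'\colon L^1(\Delta)\to L^1(\mathbb G)$ that extend the isomorphism $\chi\mapsto r_\chi$ and its inverse.
Then
\[
 \dist(f,L^1_\Lambda)\leq\norm{f-U'Uf}_1+\norm{U'}\dist(Uf,R+iR).
\]
So $f\mapsto(f-U'Uf,\E Uf,D_1Uf)$ induces an embedding.
\end{proof}

\section{Spans of independent random variables}\label{sec:B}
\subsection{Preliminaries}
Let $\mathcal F$ be the $\sigma$-algebra generated by the $\xi_j$.
Then $L^1/Z$ is isomorphic to the direct sum of $L^1(\mathcal F)/Z$ and a subspace of $L^1$, and the same holds for $Z_d$.
So the embedding questions depend only on the laws of the $\xi_j$.
From now on $\Omega_j=(0,1)^2$ with Lebesgue measure, and $\xi_j$ is a function on $\Omega_j$ whose modulus is a nonincreasing function of the first variable.

Put $\Phi(x)=\min(|x|,x^2)$.
This function is within a factor $2$ of a convex function, and $\Phi(x)/x$ is nondecreasing for $x>0$.
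Also $\Phi(2x)\leq4\Phi(x)$, so $\Phi(x+y)\leq4\Phi(x)+4\Phi(y)$.
We use the theorem of Johnson and Schechtman \cite{JS}: for finitely many independent mean-zero variables $X_j$,
\begin{equation}\label{eq:JS}
 \Bigl\lVert\sum_jX_j\Bigr\rVert_1\asymp\Bigl\lVert\bigoplus_jX_j\Bigr\rVert_{L^1+L^2}\asymp\inf\Bigl\{t>0:\sum_j\E\Phi(X_j/t)\leq1\Bigr\},
\end{equation}
with absolute constants, where $\bigoplus$ denotes the disjoint sum.
In particular, there is an absolute $c_0>0$ such that $\sum_j\E\Phi(X_j)\geq1$ implies $\norm{\sum_jX_j}_1\geq c_0$.

When discussing a single variable we omit the index $j$, and we write
\[
 V(s)\coloneqq\int_0^sG=\E\bigl[|\xi|\min(|\xi|,s)\bigr]=s^2\,\E\Phi(\xi/s).
\]
Note that $V(s)\geq sG(s)$ and $V(\infty)=\E\xi^2$.

\subsection{A Hardy operator in one coordinate}
Let $\gamma=G(0)$.
On $\{\xi\neq0\}$ put $\tau(x,x')=\int_0^x|\xi(r,x')|\,dr$, a strictly increasing function of $x$.
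There $|\xi|=\eta(\tau)$ for a nonincreasing $\eta\colon(0,\gamma)\to(0,\infty)$, and $\tau$ has distribution $dt/\eta(t)$.
The set $\{\eta>s\}$ has length $G(s)$.
For integrable $u$ define
\begin{gather*}
 \bar u(\tau(x,\cdot))\coloneqq\int_0^1(u\sgn\xi)(x,x')\,dx',\qquad
 m_u(t)\coloneqq\frac2{t^2}\int_0^t\frac{r\bar u(r)}{\eta(r)}\,dr,\\
 Au\coloneqq u-\xi\,m_u(\tau).
\end{gather*}
Products with $\xi$ are understood to vanish where $\xi=0$.
Since $\bar\xi=\eta$, differentiation gives
\begin{equation}\label{eq:derivative}
 A\xi=0,\qquad m_u'(t)=\frac{2\,\overline{Au}(t)}{t\eta(t)}.
\end{equation}
The modulus of the integral operator $u\mapsto\xi m_u(\tau)$ has norm at most $1$ on $L^\infty$, because $\eta$ is nonincreasing.
It has norm at most $2$ on $L^1$, because $\int_r^\infty2rt^{-2}\,dt=2$.
Hence $A=A^+-A^-$ for positive operators $A^\pm$ whose sum has norm at most $3$ on both $L^1$ and $L^\infty$.

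We need a weighted Hardy inequality of a classical type; compare \cite{Muc}.

\begin{lemma}\label{lem:Hardy}
Let $0<\sigma\leq\infty$, and suppose that $\min\{V(s),\int_s^\sigma G\}\leq CsG(s)$ for $0<s<\sigma$.
Suppose that $\omega=\min(\eta,\sigma)$ is integrable, and choose $t_0$ with $\int_0^{t_0}\omega=\int_{t_0}^\gamma\omega$.
Then every locally absolutely continuous $\psi$ with $\psi(t_0)=0$ satisfies
\[
 \int_0^\gamma\psi^2\omega\,dt\leq4(C+1)^2\int_0^\gamma t^2(\psi')^2\omega\,dt.
\]
\end{lemma}
\begin{proof}
Put $\varrho(t)=\min\{\int_0^t\omega,\int_t^\gamma\omega\}$ and $s=\omega(t)$.
If $s=\sigma$, then $\varrho(t)\leq ts$.
Otherwise $G(s)\leq t$, and
\[
 \int_t^\gamma\omega\leq V(s),\qquad\int_0^t\omega\leq ts+\int_s^\sigma G.
\]
In both cases $\varrho(t)\leq(C+1)t\omega(t)$.
By truncating $\psi'$ and using Fatou's lemma, we may assume that $\psi$ is bounded.
Fubini's theorem gives $\int\psi^2\omega\leq2\int|\psi\psi'|\varrho$, and the Cauchy--Schwarz inequality completes the proof.
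\end{proof}

\begin{lemma}\label{lem:modular}
Under the hypotheses of Lemma~\ref{lem:Hardy} with $\sigma<\infty$, there is $C'$, depending only on $C$, such that
\[
 \inf_{a\in\mathbb R}\E\Phi(u-a\xi)\leq C'\bigl(\E\Phi(Au)+G(\sigma)/\sigma\bigr)\qquad(u\in L^1).
\]
\end{lemma}
\begin{proof}
Denote the last bracket by $\theta$, and let $g=\overline{Au}$.
Let $g_1$ be the restriction of $g$ to $\{|g|>1\}\cup\{\eta>\sigma\}$, and let $g_2=g-g_1$.
Jensen's inequality and $\int_{\{\eta>\sigma\}}dt/\eta\leq G(\sigma)/\sigma$ give
\[
 \int_0^\gamma\bigl(|g_1|+g_2^2\bigr)\frac{dt}\eta\leq2\theta.
\]
Put $\psi_1(t)=-\int_t^\gamma2g_1(r)\,dr/(r\eta(r))$ and $\psi_2=m_u-\psi_1-a$, where $a$ is chosen so that $\psi_2(t_0)=0$.
Then
\[
 u-a\xi=Au+\xi\psi_1(\tau)+\xi\psi_2(\tau).
\]
By Fubini's theorem, $\E|\xi\psi_1(\tau)|=\int|\psi_1|\leq4\theta$.
By \eqref{eq:derivative}, $\psi_2'=2g_2/(t\eta)$, so Lemma~\ref{lem:Hardy} gives $\int\psi_2^2\omega\leq32(C+1)^2\theta$.
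Finally,
\[
 \Phi(\eta\psi_2)/\eta\leq\omega\psi_2^2+\sigma^{-1}\one_{\{\eta>\sigma\}}.
\]
Indeed, use $\Phi(x)\leq x^2$ where $\eta\leq\sigma$, and $|\psi_2|\leq\sigma\psi_2^2+1/\sigma$ elsewhere.
Integration gives $\E\Phi(\xi\psi_2(\tau))\leq(32(C+1)^2+1)\theta$, and the lemma follows.
\end{proof}

\subsection{Extension to the product and sufficiency}
Call an operator \emph{Markov} if it is positive, maps $\one$ to $\one$, and preserves integrals.
Let $\eps$ be a fair sign.

\begin{lemma}\label{lem:Markov}
There is a Markov operator $K_0$ on $L^1(\Omega_j)$, invertible on $L^1$ and on $L^2$, such that
\[
 Ku\coloneqq K_0u+\tfrac1{36}\eps A(u-\E u),\qquad K'u\coloneqq K_0u-\tfrac1{36}\eps A(u-\E u)
\]
are Markov operators into $L^1(\Omega_j\times\{-1,1\})$.
\end{lemma}
\begin{proof}
Put $c=\frac14-\frac1{12}(A^++A^-)^*\one$, so that $0\leq c\leq\frac14$.
The operators
\[
 M_\pm u\coloneqq\tfrac16A^\pm u+cu+\bigl(\one-c-\tfrac16A^\pm\one\bigr)\E u
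\]
are positive and fix $\one$, and $(M_+-M_-)u=\frac16A(u-\E u)$.
By the choice of $c$, the integral of $\frac12(M_++M_-)u$ is a fixed multiple of $\E u$; taking $u=\one$ shows that the multiple is $1$.
Set $K_0=\frac23I+\frac16(M_++M_-)$, which is invertible by the Neumann series.
Then $K=\frac23I+\frac13M_\eps$ and $K'=\frac23I+\frac13M_{-\eps}$.
\end{proof}

Let $A_j,K_j,K_j'$ be these operators for $\xi_j$.
A tensor product of Markov operators is Markov, so
\begin{equation}\label{eq:global}
 \A\coloneqq\bigotimes_jK_j-\bigotimes_jK_j'\colon L^1(\Omega)\longrightarrow L^1(\Omega\times\Delta)
\end{equation}
has norm at most $2$.
Since $K_j\xi_j=K_j'\xi_j$, it vanishes on every product $\prod_{j\in S}\xi_j$.

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:B}]
Let $u=\sum_ju_j$ be a finite sum, where $u_j$ is a mean-zero function on $\Omega_j$.
Then $\A u=\frac1{18}\sum_j\eps_jA_ju_j$.
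If $\norm{\A u}_1<c_0/18$, then $\sum_j\E\Phi(A_ju_j)<1$.
Lemma~\ref{lem:modular} supplies $a_j$ with
\[
 \sum_j\E\Phi(u_j-a_j\xi_j)\leq1+C'\Bigl(1+\sum_jG_j(\sigma_j)/\sigma_j\Bigr).
\]
By \eqref{eq:JS}, $\dist(u,Z)$ is bounded by a constant independent of $u$.
Homogeneity gives $\dist(u,Z)\leq C''\norm{\A u}_1$.
Now apply Corollary~\ref{cor:combine} with $d=1$ to the operator $f\mapsto(\E f,\A f)$.
The target is a separable $L^1$-space, so it embeds into $L^1(0,1)$.
\end{proof}

\subsection{Necessity}
Let $\mathcal E$ be a Banach lattice of finite cotype.
It contains no copy of $c_0$, so every bounded $U\colon L^1\to\mathcal E$ has a bounded modulus $|U|$ \cite[Theorem~4.75]{AB}.
We use two further facts from \cite[Sections~1.d and~1.f]{LT}:
\[
 \E\Bigl\lVert\sum_j\eps_jx_j\Bigr\rVert\leq C_{\mathcal E}\Bigl\lVert\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\rVert,\qquad
 \bigl\lVert|x|^{1/2}|y|^{1/2}\bigr\rVert\leq\norm x^{1/2}\norm y^{1/2}.
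\]

\begin{proposition}\label{prop:necessity}
Let $U\colon L^1(P)\to\mathcal E$ be bounded and vanish on $Z$.
Suppose that $\dist(u-\E u,Z)\leq\norm{Uu}$ for all $u\in H_1$.
Then condition \textup{(iii)} of Theorem~\ref{thm:B} holds.
\end{proposition}
\begin{proof}
Let $L$ be $C_{\mathcal E}$ times the norm of $|U|$.
Fix $C\geq34$ with $L\sqrt{32/C}<c_0$, and put $\lambda=e^{4C}$.
Call $s>0$ \emph{bad} for $\xi_j$ if
\[
 \min\{V_j(s),\,V_j(\lambda s)-V_j(s)\}>CsG_j(s).
\]
We claim that for every finite set of indices, and any choice of one bad point $s_j$ for each of them,
\begin{equation}\label{eq:badsum}
 \sum_jG_j(s_j)/s_j\leq32\lambda^2/C.
\end{equation}
If not, there are $0<a_j\leq1/(\lambda s_j)$ with $\sum_ja_j^2s_jG_j(s_j)=32/C$.
Put $y_j=\xi_j\one_{\{|\xi_j|\leq s_j\}}$ and $u=\sum_j\eps_ja_jy_j$.

Since $U\xi_j=0$, we have both
\[
 |Uy_j|\leq s_j|U|\one\qquad\text{and}\qquad|Uy_j|\leq|U|\bigl(|\xi_j|\one_{\{|\xi_j|>s_j\}}\bigr).
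\]
Multiply these bounds, sum with the weights $a_j^2$, and use the two lattice inequalities.
This gives
\begin{equation}\label{eq:upper}
 \E_\eps\norm{Uu}\leq L\Bigl(\sum_ja_j^2s_jG_j(s_j)\Bigr)^{1/2}<c_0.
\end{equation}

For a lower bound, omit the index and let $\beta\in\mathbb R$.
One of $|\beta|$ and $|1-\beta|$ is at least $1/2$, so
\begin{align*}
 \E\Phi(a(y-\beta\xi))&\geq\tfrac14\min\bigl\{\E[\Phi(a\xi)\one_{\{|\xi|\leq s\}}],\ \E[\Phi(a\xi)\one_{\{|\xi|>s\}}]\bigr\}\\
 &=\tfrac14a^2\min\{V(s)-sG(s),\ V(1/a)-V(s)+sG(s)\}\\
 &\geq\tfrac14(C-1)a^2sG(s).
\end{align*}
Also $|\E y|\leq\min(s,G(s))$, so $\Phi(a\E y)\leq a^2sG(s)$.
Therefore
\[
 \E\Phi(a(y-\E y-\beta\xi))\geq\Bigl(\frac{C-1}{16}-1\Bigr)a^2sG(s)\geq\frac C{32}a^2sG(s).
\]
These lower bounds sum to $1$ over $j$.
By \eqref{eq:JS}, $\dist(u-\E u,Z)\geq c_0$ for every choice of signs.
This contradicts \eqref{eq:upper} and proves \eqref{eq:badsum}.

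If $\xi_j$ has bad points, let $\sigma_j$ be their infimum.
It is positive, since $V_j(s)\leq sG_j(0)$ and $G_j(s)\to G_j(0)$ as $s\to0$.
Otherwise choose $\sigma_j$ with $G_j(\sigma_j)/\sigma_j\leq2^{-j}$.
Right continuity of $G_j$ and \eqref{eq:badsum} give $\sum_jG_j(\sigma_j)/\sigma_j<\infty$.

It remains to prove \eqref{eq:cond}.
Omit the index $j$, let $s<\sigma$ satisfy $V(s)>CsG(s)$, and put $t_0=s$.
Suppose that $s\leq t_i<\sigma$ and $t_iG(t_i)\leq2^{-i}sG(s)$.
Then $V(t_i)>Ct_iG(t_i)$, and $t_i$ is not bad, so
\[
 \int_{t_i}^{\lambda t_i}tG(t)\,\frac{dt}t\leq Ct_iG(t_i).
\]
The interval $[\sqrt\lambda\,t_i,\lambda t_i]$ has measure $2C$ for $dt/t$.
It therefore contains a point $t_{i+1}$ with $t_{i+1}G(t_{i+1})\leq\frac12t_iG(t_i)$.
After finitely many steps we reach $t_i\geq\sigma$.
Summation gives $\int_s^\sigma G\leq2CsG(s)$, so \eqref{eq:cond} holds with constant $2C$.
\end{proof}

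\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
The implication (i)$\Rightarrow$(ii) holds because $L^1$ has cotype $2$.
Since $\dist(u-\E u,Z)\leq2\dist(u,Z)$, Proposition~\ref{prop:necessity} gives (ii)$\Rightarrow$(iii).
For identically distributed variables, \eqref{eq:H} implies (iii) with $\sigma_j=2^j$.
Conversely, (iii) forces $\liminf_j\sigma_j\geq\norm{\xi_1}_\infty$, and letting $j\to\infty$ in \eqref{eq:cond} gives \eqref{eq:H}.
\end{proof}

\begin{example}
Condition \eqref{eq:H} holds for bounded and for Gaussian variables.
If the tail is regularly varying of index $-\alpha<-1$, then $G$ is regularly varying of index $1-\alpha$.
By Karamata's theorem \cite[Chapter~1]{BGT}, \eqref{eq:H} holds if and only if $\alpha\neq2$.
In particular, the quotient of $L^1$ by the $p$-stable copy of $\ell_p$ embeds into $L^1$ for $1<p<2$.

On the other hand, let $\xi$ be symmetric, and let $|\xi|$ take the value $k!$ with probability proportional to $e^{-(k!)^2}$ for $k\geq1$.
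At $s=k!$ we have $\int_s^\infty G\geq ksG(s)$, while $sG(s)\to0$ and $V(s)\geq V(1)>0$.
So \eqref{eq:H} fails, although independent copies of $\xi$ are subgaussian and span $\ell_2$.
\end{example}

\section{Multilinear chaos}\label{sec:C}
In this section the $\xi_j$ are copies of one variable $\xi$, and $d\geq2$.

\subsection{Sufficiency}
\begin{lemma}\label{lem:tensor}
Let $\Gamma$ be an operator between the $L^1$-spaces of two probability spaces.
Suppose that it is bounded for the $L^1$ norms and for the $L^2$ norms, maps $\one$ to $\one$, and preserves integrals.
Then its tensor powers satisfy $\norm{\Gamma^\otimes u}_1\leq C\norm u_1$ for all $u\in H_d$ depending on finitely many coordinates, with $C$ independent of their number.
\end{lemma}
\begin{proof}
By \eqref{eq:levels}, we may assume that $u=u^{(m)}$ with $1\leq m\leq d$.
Write $u=\sum h_{i_1\dots i_m}(x_{i_1},\dots,x_{i_m})$, where the sum is over distinct indices.
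The kernels have mean zero in each variable and are symmetric under simultaneous permutation of indices and arguments.
By de la Pe\~na's decoupling theorem \cite[Theorem~3.1.1]{dlPG}, $\norm u_1$ is equivalent, with constants depending only on $m$, to the $L^1$ norm of
\[
 \sum h_{i_1\dots i_m}(x^1_{i_1},\dots,x^m_{i_m}),
\]
where $x^1,\dots,x^m$ are independent copies of $x$.
The same holds for $\Gamma^\otimes u$.
Apply $\Gamma$ to the variables of one copy at a time.
Conditionally on the other copies, we have a sum of independent mean-zero variables, and $\Gamma$ acts on each summand.
This action is bounded by \eqref{eq:JS}, since $\bigoplus\Gamma$ is bounded on $L^1+L^2$.
\end{proof}

Assume \eqref{eq:H} and $\E\xi^2=\int_0^\gamma\eta<\infty$.
Take $t_0$ from Lemma~\ref{lem:Hardy} with $\sigma=\infty$, and define
\[
 A^\sharp v\coloneqq v+\xi\int_{t_0}^\tau\frac{2\bar v(r)}{r\eta(r)}\,dr,\qquad\Pi u\coloneqq\E u+m_{u-\E u}(t_0)\,\xi.
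\]
Fubini's theorem bounds the norm of $A^\sharp$ on $L^1$ by $1+2\gamma/t_0$, and Lemma~\ref{lem:Hardy} shows that $A^\sharp$ is bounded on $L^2$.
The operator $\Pi$ is also bounded on both spaces.
By \eqref{eq:derivative},
\[
 A^\sharp A(u-\E u)=u-\Pi u,
\]
and this function has mean zero.
Define $\Gamma\colon L^1(\Omega_j\times\{-1,1\})\to L^1(\Omega_j)$ by
\[
 \Gamma(v_0+\eps v_1)\coloneqq\tfrac12(I+\Pi)K_0^{-1}v_0+18(A^\sharp v_1-\E A^\sharp v_1).
\]
It satisfies the hypotheses of Lemma~\ref{lem:tensor}, and Lemma~\ref{lem:Markov} gives $\Gamma K=I$ and $\Gamma K'=\Pi$.
Let $u\in H_d$ depend on finitely many coordinates, and let $\A$ be as in \eqref{eq:global}.
Then $\A u$ has degree at most $d$ on $\prod_j(\Omega_j\times\{-1,1\})$, and $\Pi^\otimes u\in Z_d$.
Hence
\[
 \dist(u,Z_d)\leq\norm{u-\Pi^\otimes u}_1=\norm{\Gamma^\otimes\A u}_1\leq C\norm{\A u}_1.
\]
Since $\A$ vanishes on $Z_d$, Corollary~\ref{cor:combine} gives the embedding.

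\subsection{Necessity}
Let $\xi'$ be an independent copy of $\xi$.
The points chosen in the next proof are in the spirit of P\'olya peaks.

\begin{lemma}\label{lem:peaks}
If $G(s)\geq c/s$ for some $c>0$ and all $s\geq1$, then
\[
 \limsup_{s\to\infty}G(s)^{-2}\,\E\bigl[|\xi\xi'|\one_{\{|\xi\xi'|>s^2\}}\bigr]=\infty.
\]
\end{lemma}
\begin{proof}
Let $\rho$ be the distribution of $\log|\xi|$ under the measure $|\xi|\,dP$, with tail $\psi(x)=G(e^x)$.
For $s=e^l$, the expectation in the statement is $\Theta\coloneqq(\rho\otimes\rho)\{x+x'>2l\}$.
For $\kappa>0$, the lower semicontinuous function $\psi(x)e^{\kappa x^2}$ tends to infinity, so it attains its minimum $\mu$ over $[0,\infty)$ at some point $l$.
As $\kappa\to0$ we have $\mu\to0$, and hence $\psi(l)\to0$ and $l\to\infty$.

Since $\psi(x)\geq\mu e^{-\kappa x^2}$ for $x\geq0$, the measure $\rho$ dominates $2\mu\kappa xe^{-\kappa x^2}\one_{\{x>0\}}dx$ on nonnegative nondecreasing functions.
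With $z=l\sqrt\kappa$, this gives
\[
 \Theta\geq\int_0^{2l}\mu e^{-\kappa(2l-x)^2}\,2\mu\kappa xe^{-\kappa x^2}\,dx=2z\,\psi(l)^2\int_{-z}^ze^{-2h^2}\,dh.
\]
We also have $\Theta\geq\psi(0)\psi(2l)\geq\psi(0)\psi(l)e^{-3z^2}$.
As $\kappa\to0$, the first bound shows that $\Theta/\psi(l)^2$ is unbounded if $z$ is unbounded, and the second shows it if $z$ is bounded.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
Suppose that $U\colon L^1(P)\to L^1$ satisfies $\dist(f,Z_d)\leq\norm{Uf}_1\leq L\dist(f,Z_d)$.
By \eqref{eq:levels}, $\dist(u-\E u,Z)\leq C_d\dist(u,Z_d)$ for $u\in H_1$.
Proposition~\ref{prop:necessity} therefore gives \eqref{eq:H}.

Suppose that $\E\xi^2=\infty$.
Then \eqref{eq:H} reads $V(s)\leq CsG(s)$, so Lemma~\ref{lem:peaks} applies.
Put
\[
 J\coloneqq\E\Phi(\xi\xi'/s^2),\qquad b\coloneqq V(s)^2/s^4\leq C^2G(s)^2/s^2,\qquad n\coloneqq\lceil64/J\rceil.
\]
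Along some sequence $s\to\infty$ we have $b/J\to0$ and $J\to0$, and thus $nb\to0$.
Fix a large $s$ in this sequence, and put $y_j=\xi_j\one_{\{|\xi_j|\leq s\}}$.
Choose disjoint sets $F_1,\dots,F_n\subseteq\{n+1,n+2,\dots\}$ of size $N$, and let $j(i)$ be uniform in $F_i$.
Consider
\[
 u\coloneqq s^{-2}\sum_{i\leq n}\eps_i\xi_iy_{j(i)}.
\]

\emph{The lower bound.}
The projection onto the Hoeffding components indexed by the pairs $\{i,j(i)\}$ has norm at most $C_d$ on $H_d$.
Indeed, integrate out all other coordinates, take level two, and then take level one with each pair regarded as a single coordinate; the last two steps are bounded by \eqref{eq:levels}.
Consequently
\[
 C_d\dist(u,Z_d)\geq\inf_{(\beta_i)}\Bigl\lVert s^{-2}\sum_{i\leq n}\eps_i\xi_i\bigl(y_{j(i)}-\E y_{j(i)}-\beta_i\xi_{j(i)}\bigr)\Bigr\rVert_1.
\]
Each of the events $\{|\xi|,|\xi'|\leq s\}$ and $\{|\xi|,|\xi'|>s\}$ contributes at most $b$ to $J$.
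By symmetry, each of $\{|\xi|\leq s\}$ and $\{|\xi|>s\}$ contributes at least $(J-b)/2$.
With $y=\xi\one_{\{|\xi|\leq s\}}$ we have $|\E y|\leq G(s)\leq s$, so
\[
 \E\Phi(\xi'\E y/s^2)\leq\frac{G(s)}s\,\E\Phi(\xi'/s)\leq b.
\]
As in Proposition~\ref{prop:necessity}, it follows that for every $\beta$,
\[
 \E\Phi\bigl(\xi'(y-\E y-\beta\xi)/s^2\bigr)\geq\frac{J-b}{32}-b\geq\frac J{64}.
\]
Thus \eqref{eq:JS} gives $\dist(u,Z_d)\geq c_0/C_d$ for all choices of $\eps_i$ and $j(i)$.

\emph{The upper bound.}
Put $v=|U|\one$, $v_i=|U||\xi_i|$ and $X_i=|U(\xi_iy_{j(i)})|$, so that $X_i\leq sv_i$.
Since $U(\xi_i\xi_{j(i)})=0$, we also have $X_i\leq|U|(|\xi_i\xi_{j(i)}|\one_{\{|\xi_{j(i)}|>s\}})$.
Write $\E_j$ for the average over the indices $j(i)$.
The law of large numbers gives
\[
 \E_jX_i\leq G(s)v_i+e_i,\qquad e_i\geq0,\qquad\norm{e_i}_1\to0\quad(N\to\infty).
\]
Split $v_i=v_i'+v_i''$ with $v_i'=|U||y_i|$, and split $X_i=X_i'+X_i''$ in the same proportions at each point.
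Positivity of $|U|$ gives $v_i'\leq sv$, $(v_i')^2\leq v\,|U|(y_i^2)$ and $\norm{v_i''}_1\leq LG(s)$.
Hence
\[
 \E_j(X_i')^2\leq v\bigl(sG(s)|U|(y_i^2)+s^2e_i\bigr),\qquad\E_j\norm{X_i''}_1\leq LG(s)^2+\norm{e_i}_1.
\]
Use the Cauchy--Schwarz inequality, $\E y_i^2\leq V(s)$ and $sG(s)\leq V(s)$.
As $N\to\infty$ we obtain
\begin{align*}
 \E_j\E_\eps\norm{Uu}_1&\leq s^{-2}\,\E_j\int\Bigl(\sum_i(X_i')^2\Bigr)^{1/2}+s^{-2}\sum_i\E_j\norm{X_i''}_1\\
 &\leq L\bigl(\sqrt{nb}+nb\bigr)+o(1).
\end{align*}
For large $s$ in our sequence, and then large $N$, this is less than $c_0/C_d$.
This contradicts the lower bound, so $\E\xi^2<\infty$.
\end{proof}

\end{document}
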